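\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Almost sure local solvability for operators of Lewy type with H\"older lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator of principal type which violates the Nirenberg--Treves condition (P) is not locally solvable, whatever its smooth lower order terms. We show that this is false in every H\"older class. For a family of operators containing Lewy's operator, and every complex vector field that is linearly independent of its conjugate, an open dense set of potentials in $C^r$, $r>1$, makes the operator locally solvable. So does almost every choice of signs in a suitable random series. When H\"ormander's bracket does not vanish, we solve for all $L^2$ data with the optimal loss of derivatives.

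\medskip\centerline{\bf R\'esum\'e}
Pour une famille d'op\'erateurs qui contient celui de Lewy, nous montrons qu'un potentiel g\'en\'erique ou al\'eatoire de classe $C^r$ r\'etablit la r\'esolubilit\'e locale, sans la condition (P) de Nirenberg et Treves. Lorsque le crochet de H\"ormander ne s'annule pas, nous obtenons la perte de d\'eriv\'ees optimale pour les donn\'ees $L^2$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

H.~Lewy \cite{Le} discovered that for
\begin{equation}\label{lewy}
L=D_1+iD_2-2i(x_1+ix_2)D_3,\qquad D=-i\partial ,
\end{equation}
there are smooth functions $f$ such that $Lu=f$ has no solution in any open subset of $\R^3$. L.~H\"ormander \cite{Ho1} gave a general explanation. If the principal symbol $p$ of an operator with smooth coefficients vanishes at a point $(x_0,\xi_0)$ where $\{p,\overline p\}\ne0$, then the operator is not locally solvable at $x_0$, even in distributions. L.~Nirenberg and F.~Treves \cite{NT} refined this into their condition (P), now known to be necessary and sufficient for differential operators of principal type (see \cite{BF}, \cite[Chapter 26]{Ho4}, and \cite{De} for the pseudodifferential case). These conditions involve only the principal symbol. In particular, no smooth potential can make $L$ solvable.

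For coefficients of limited smoothness, sufficient conditions have been given by J.~Hounie \cite{Hou}, H.~Koch and D.~Tataru \cite{KT} and S.~Federico \cite{Fe}, among others, and H.~Jacobowitz \cite{Ja} showed that the sufficiency of (P) can fail for H\"older coefficients. We have found no answer in the literature to the converse question: does non-solvability persist when the lower order terms have only a finite, but arbitrarily large, number of derivatives? The known proofs do not decide this. They use approximate solutions of the transposed equation, whose accuracy is limited by the smoothness of the coefficients, whereas solvability for smooth data allows any finite loss of derivatives.

We show here that the answer is negative, and that in each H\"older class solvability is the rule. The Gaussian approximate solutions that we use are H\"ormander's. M.~Zworski \cite{Zw1} identified them with the quasimodes of non-self-adjoint spectral theory, and in that setting M.~Hager \cite{Ha} and J.~Sj\"ostrand \cite{Sj} used a small random potential to couple the quasimodes of an operator to those of its adjoint. The same coupling appears below. From W.~Bordeaux Montrieux and J.~Sj\"ostrand \cite{BS} we use the technique of isolating an independent part of a fixed random series at each scale and concluding by the Borel--Cantelli lemma. Finally, we produce the right hand side as the mean of a product of two oscillating factors, as in convex integration \cite{DS}, although here one factor is a given coefficient.

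Let $n\ge3$, $m\ge1$, and let
\begin{equation}
P=\sum_{|\alpha|\le m}a_\alpha(x)D^\alpha,\qquad p(x,\xi)=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha ,
\end{equation}
have smooth complex coefficients on $\R^n$. Only bounded sets will matter, so we take the $a_\alpha$ compactly supported. Put
\begin{equation}
b=\frac1{2i}\{p,\overline p\}=\im\,(p'_\xi\cdot\overline{p'_x}).
\end{equation}

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2$ and $H^s$, $(\cdot|\cdot)$ for the inner product, and $\langle u,v\rangle=\int uv\,dx$. Transposes refer to the latter pairing. With a Littlewood--Paley decomposition $1=\sum_{k\ge0}\Delta_k$, the H\"older--Zygmund and Besov norms are
$$
\|V\|_{C^r_*}=\sup_k2^{kr}\|\Delta_kV\|_{L^\infty},\qquad
\|u\|_{B^s_{2,1}}=\sum_k2^{ks}\|\Delta_ku\| .
$$
For non-integer $r>0$, $C^r_*$ is the usual H\"older space, and $H^{s'}\subset B^s_{2,1}\subset H^s$ for $s'>s$. We recall two facts about $V\in C_*^r$ (see \cite[Chapter 2]{BCD}). First, multiplication by $V$ is bounded on $H^\sigma$ for $|\sigma|<r$. Second, if $\zeta\in C_0^\infty$, then $V\zeta$ belongs to $B^r_{2,\infty}$, the dual of $B^{-r}_{2,1}$. Thus $\langle Vu,\zeta\rangle=\langle u,V\zeta\rangle$ defines the product $Vu$ for $u\in B^{-r}_{2,1}$. It is the unique continuous extension of the ordinary product.

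Fix $r>0$ and an integer $\ell$ with $0\le\ell\le m-1$. Let $\cV$ be the Banach space of families $V=(V_\alpha)_{|\alpha|\le\ell}$ with $V_\alpha\in C^r_*(\R^n)$. The perturbed operator is
\begin{equation}
P_V=P+\sum_{|\alpha|\le\ell}V_\alpha(x)D^\alpha ,
\end{equation}
and it is continuous from $\cB:=B^{\ell-r}_{2,1}(\R^n)$ to $\mathcal D'$. The case of a potential is $\ell=0$.

Our first result makes no assumption about condition (P).

\begin{theo}\label{th1}
Let $r>1$ and let $X\subset\R^n$ be open and bounded. Assume that
\begin{equation}\label{cpt}
\begin{gathered}
\re p'_\xi\text{ and }\im p'_\xi\text{ are linearly independent}\\
\text{at every zero of }p\text{ in }X\times(\R^n\setminus0).
\end{gathered}
\end{equation}
Then there is an open dense set $\cO\subset\cV$ with the following property. If $V\in\cO$, every point of $X$ has a neighborhood in which $P_Vu=f$ has a solution $u\in\cB$ for every $f\in H^1(\R^n)$.
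\end{theo}

This covers all complex vector fields $L$ such that $L$ and $\overline L$ are linearly independent. It will be deduced from a global result about operators which are nowhere solvable by H\"ormander's theorem.

\begin{theo}\label{th2}
Let $r>0$ and let $\Omega\subset\R^n$ be open and bounded. Assume that
\begin{equation}\label{hor}
\text{for almost every }x\in\Omega\text{ there is a }\xi\in\R^n\text{ with }p(x,\xi)=0,\ b(x,\xi)\ne0 .
\end{equation}
Then there is an open dense set $\cO\subset\cV$ with the following property. For $V\in\cO$ there is a $C>0$ such that for every open set $\Omega'\subset\Omega$, every $f\in L^2(\Omega')$, extended by zero, and every $\epsilon>0$, we can find $u\in\cB$ with
\begin{equation}
P_Vu=f\text{ on }\R^n,\quad\supp u\subset\overline{\Omega'},\quad
\|u\|_{\cB}\le C\|f\|,\quad\|u\|_{\ell-r}\le\epsilon .
\end{equation}
\end{theo}

For Lewy's operator, $b=4\xi_3$, and (\ref{hor}) holds on every $\Omega$. If $\ell>r$, the solutions are $L^2$ functions. Applying the theorem to $f-P_Vu_0$, we see that every $u_0\in C_0^\infty(\Omega')$ is a limit in $H^{\ell-r}$ of solutions. In particular, $P_V$ has non-trivial null solutions with arbitrarily small supports.

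The set $\cO$ is also large in a probabilistic sense.

\begin{theo}\label{th3}
In both theorems there is a sequence $W_\nu\in\cV$, with real $C_0^\infty$ components, such that $W^\tau=\sum\tau_\nu W_\nu$ converges uniformly and stays in a bounded subset of $\cV$ for all signs $\tau_\nu=\pm1$. If the signs are independent and equidistributed, then for every $V^0\in\cV$ and every $t>0$ we have $V^0+tW^\tau\in\cO$ almost surely.
\end{theo}

Hence the theorems remain true if the $V_\alpha$ are required to be real. The order $\ell-r$ in Theorem \ref{th2} is optimal for every $V$:

\begin{prop}\label{opt}
Assume (\ref{hor}). Let $V\in\cV$, $s>\ell-r$, and let $\Omega'\subset\Omega$ be open and non-empty. Then there is an $f\in L^2(\Omega')$ such that $P_Vu=f$ has no solution in $H^s_{\rm loc}(\Omega')$.
\end{prop}

Roughly speaking, a typical $C^r$ potential makes Lewy's equation solvable with a loss of exactly $r$ derivatives, and the classical non-solvability corresponds to $r=\infty$. There is no conflict with H\"ormander's theorem, since smooth functions are not dense in $C^r_*$. We do not determine the best regularity of $u$ when $f$ is smooth. Nor do we treat operators, such as Mizohata's, for which the bracket condition holds only over a null set.

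\section{Wave packet considerations}\label{wp}

In this section and the next we assume (\ref{hor}), with $\Omega\ne\emptyset$.

\begin{prop}\label{geo}
There are disjoint half-open dyadic cubes $Q_1,Q_2,\dots$, with closures in $\Omega$, which cover almost all of $\Omega$ and have the following property. For each $a$ there is an integer power $\kappa=\kappa_a$ of $4$, and there are smooth functions $\xi(y)\in\R^n$ and $S(y)$ near $\overline{Q_a}$, with $S(y)$ a real symmetric matrix, such that at $(y,\xi(y))$,
\begin{equation}\label{eik}
\tfrac13\le|\xi(y)|\le3,\quad p=0,\quad b>0,\quad p'_x+(S(y)+i\kappa)p'_\xi=0 .
\end{equation}
\end{prop}

\begin{proof}
The set $\Sigma_+=\{(x,\xi);\,x\in\Omega,\ p=0,\ b>0\}$ is a conic manifold of codimension 2. Since $b$ is odd in $\xi$, it has a point over almost every $x\in\Omega$. By Sard's theorem, over almost every $x$ it has a point where the projection $\Sigma_+\to\Omega$ is a submersion, that is, where $\re p'_\xi$ and $\im p'_\xi$ are independent. The set $U$ of such $x$ is open, and near each point of $U$ there is a smooth section $\xi(y)$ of $\Sigma_+$ along which this independence holds. The function $b/|p'_\xi|^2$ is homogeneous of degree 1. After rescaling the section and shrinking its domain, we may therefore assume that $b/|p'_\xi|^2$ equals a constant power $\kappa$ of 4 along it, and that $1/3\le|\xi(y)|\le3$. Let the $Q_a$ be the maximal dyadic cubes with closure in $U$ near which such a section exists.

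Write $p'_\xi=e_1+ie_2$ and $-p'_x-i\kappa p'_\xi=d_1+id_2$, with real $e_k,d_k$. Then
$$
e_1\cdot d_2-e_2\cdot d_1=b-\kappa|p'_\xi|^2=0 .
$$
Hence there is a unique real symmetric $S$ with $Se_k=d_k$ whose quadratic form vanishes on $\{e_1,e_2\}^\perp$. It depends smoothly on $y$.
\end{proof}

Choose negative integer powers $h_j$ of 4, with $h_{j+1}\le h_j/4$, so small that for $a\le j$ the number $\rho=\rho_{a,j}=(h_j/\kappa_a)^{1/2}$ satisfies
\begin{equation}\label{scales}
h_j\le\rho\le2^{-j}\,{\rm side}(Q_a),\qquad\rho\sup_{Q_a}\|S\|\le1 .
\end{equation}
For $a\le j$, tile $Q_a$ by dyadic cubes of side $\rho_{a,j}$. Let $Y_j$ be the set of all their centers, and let $Q^y$ be the cube with center $y$. A center $y$ determines $a$ and $j$, so we may write simply $h,\rho,\kappa$.

From now on, $O(\cdot)$ and $o(\cdot)$ refer to $j\to\infty$. They are uniform for $y$ in a fixed $Q_a$, but may depend on $a$. The constants $C_0,C_1,\dots$ depend only on $n,\ell,r$.

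For $y\in Y_j$ put
\begin{align*}
\phi_y(x)&=\xi(y)\cdot(x-y)+\tfrac12S(y)(x-y)\cdot(x-y),\\
g_y(x)&=\exp\Big(\frac ih\phi_y(x)-\frac{|x-y|^2}{2\rho^2}\Big).
\end{align*}
For $F\in\cS(\R^n)$, we also write
$$
[F]_y(x)=F\Big(\frac{x-y}\rho\Big)e^{i\xi(y)\cdot(x-y)/h}.
$$
Then $g_y=[F_y]_y$, where $F_y(z)=\exp(\frac i{2\kappa}S(y)z\cdot z-\frac12|z|^2)$ stays in a bounded subset of $\cS$ for $y\in Q_a$. Fix an even function $\psi\in C_0^\infty(\R^n\setminus0)$, equal to 1 for $1/5\le|\xi|\le5$.

\begin{prop}\label{pack}
(i) If $w=\sum t_yg_y$, summed over $y\in Y_j\cap Q_a$, then
\begin{equation}\label{sum}
\|w\|^2\le C_0\sum\rho^n|t_y|^2,\qquad\|h^mPw\|^2=O(h^2)\sum\rho^n|t_y|^2 .
\end{equation}
(ii) Uniformly for $F$ in a bounded subset of $\cS$ and for $v\in C^r_*$,
\begin{equation}\label{pair}
\rho^{-n}|\langle v,[F]_y\rangle|\le(C_0\|F\|_{L^1}+o(1))\,h^r\|v\|_{C^r_*}.
\end{equation}
\end{prop}

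\begin{proof}
By (\ref{eik}), the function $p(x,\xi(y)+(S(y)+i\kappa)(x-y))$ vanishes to second order at $x=y$. Hence, with $G_y(x)=\exp(-|x-y|^2/4\rho^2)$, we have $|g_y|\le G_y$ and $|h^mPg_y|\le O(h)G_y$. The sum $\sum_yG_y$ is bounded by a constant depending only on $n$, and (i) follows from $(\sum|t_y|G_y)^2\le(\sum G_y)(\sum|t_y|^2G_y)$.

For (ii), we have $\|\psi(hD)v\|_{L^\infty}\le C_0h^r\|v\|_{C^r_*}$. On the other hand,
$$
(1-\psi(hD))[F]_y=[(1-\psi(\xi(y)+\kappa\rho D))F]_y ,
$$
and the function in brackets on the right is $O(h^\infty)$ in $\cS$.
\end{proof}

We measure the coupling of $V\in\cV$ to $g_y$ by the linear form
\begin{equation}\label{beta}
\beta_y(V)=h^{-r}\rho^{-n}\sum_{|\alpha|=\ell}\xi(y)^\alpha\langle V_\alpha,g_y\rangle .
\end{equation}
Since $\|F_y\|_{L^1}=(2\pi)^{n/2}$, (\ref{pair}) gives
\begin{equation}\label{betab}
|\beta_y(V)|\le(C_1+o(1))\|V\|_\cV .
\end{equation}
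Put
\begin{equation}\label{delta}
\delta(V)=\inf_Q\ \liminf_{j\to\infty}\Big(\frac1{\#(Y_j\cap Q)}\sum_{y\in Y_j\cap Q}|\beta_y(V)|^2\Big)^{1/2},
\end{equation}
where $Q$ runs through the dyadic cubes contained in some $Q_a$. By (\ref{betab}), $|\delta(V)-\delta(V')|\le C_1\|V-V'\|_\cV$. Therefore
\begin{equation}\label{defO}
\cO=\{V\in\cV;\ \delta(V)>0\}
\end{equation}
is open. This is the set in Theorem \ref{th2}.

\section{Random lower order terms}\label{ra}

Fix $0\le\chi\in C_0^\infty(]-\frac12,\frac12[^n)$, not identically zero. For $y\in Y_j$, let $W_y\in\cV$ have the components
\begin{equation}
W_{y,\alpha}(x)=h^r\xi(y)^\alpha\chi\Big(\frac{x-y}\rho\Big)\cos\frac{\phi_y(x)}h,\qquad|\alpha|=\ell,
\end{equation}
and $W_{y,\alpha}=0$ for $|\alpha|<\ell$. For fixed $j$ these functions have disjoint supports. By (\ref{scales}), their derivatives of order $N$ are bounded by $C(N)h^{r-N}$, with $C(N)$ independent of $a$ and $j$. So if $|\tau_y|\le1$ and $N>r$ is fixed,
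$$
\Big\|\Delta_k\sum_{y\in Y_j}\tau_yW_y\Big\|_{L^\infty}\le Ch_j^r\min\big(1,(2^kh_j)^{-N}\big).
$$
The sum of the right hand sides over $j$ is at most a constant times $2^{-kr}$. Thus $W^\tau=\sum_j\sum_{y\in Y_j}\tau_yW_y$ converges uniformly, and
\begin{equation}\label{Wb}
\|W^\tau\|_\cV\le C_2\quad\text{whenever all }|\tau_y|\le1 .
\end{equation}

\begin{prop}\label{rand}
There is a $c_0>0$ with the following property. If the $\tau_y=\pm1$ are independent and equidistributed, $V^0\in\cV$ and $t>0$, then $\delta(V^0+tW^\tau)\ge c_0t$ almost surely.
\end{prop}

\begin{proof}
There are only countably many cubes in (\ref{delta}), so we may fix one of them, $Q$. Below, $y$ and $y'$ run through $Y_j\cap Q$. For large $j$ this set has $M_j\ge2^{nj}/O(1)$ elements. Split
$$
V=V^0+tW^\tau=V'+t\sum_{y'}\tau_{y'}W_{y'} .
$$
Then $V'$ is independent of the signs in the last sum, and $\beta_y(V')=O(1)$ uniformly in $\tau$, by (\ref{betab}) and (\ref{Wb}).

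Put $\gamma_{yy'}=\beta_y(W_{y'})$. Since the supports of the $W_{y'}$ are disjoint, $\sum_{y'}|\gamma_{yy'}|=O(1)$. Writing the cosine as a sum of two exponentials and using $\rho/h\to\infty$, we get
$$
\gamma_{yy}=\frac12\sum_{|\alpha|=\ell}\xi(y)^{2\alpha}\int\chi(z)e^{-|z|^2/2}dz+o(1).
$$
Hence $\re\gamma_{yy}\ge c_0+o(1)$, with $c_0>0$ independent of $Q$. Now
$$
\frac1{M_j}\sum_y\tau_y\beta_y(V)=\frac t{M_j}\sum_y\gamma_{yy}+E_j ,
$$
where
$$
E_j=\frac1{M_j}\sum_y\tau_y\beta_y(V')+\frac t{M_j}\sum_{y\ne y'}\tau_y\tau_{y'}\gamma_{yy'} .
$$
By independence, ${\bf E}|E_j|^2=O(1/M_j)$. This is summable, so $E_j\to0$ almost surely, by Chebyshev's inequality and the Borel--Cantelli lemma. Finally, $|M_j^{-1}\sum\tau_y\beta_y|^2\le M_j^{-1}\sum|\beta_y|^2$.
\end{proof}

Together with (\ref{Wb}), this shows that the set (\ref{defO}) is dense and has the property stated in Theorem \ref{th3}.

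\section{Semiclassical construction}\label{sc}

We now correct approximate solutions of $Pw=0$ so as to take the rough terms into account, up to the error $h^r$ allowed by their smoothness. We use the $h$-Weyl quantization $\Op$ and its standard calculus \cite[Chapter 4]{Zw2}.

A family $u=u_h\in\cS$ is \emph{negligible} if all its Schwartz seminorms are $O(h^\infty)$. It is \emph{localized} in a compact set $K\subset\R^{2n}$ if $\|u\|=O(h^{-N})$ for some $N$, and $u-\Op(a)u$ is negligible for every $a\in C_0^\infty(\R^{2n})$ equal to 1 near $K$. We shall use the following standard facts.
\begin{itemize}
\item If $a\in C_0^\infty$ and $\|v\|=O(h^{-N})$, then $\Op(a)v$ is localized in $\supp a$.
\item The operators $(hD)^\alpha$ and $h^mP$ preserve localization. On localized families they increase the norm by at most a bounded factor, up to $O(h^\infty)$.
\item A sum $\sum t_yg_y$, with polynomially bounded $t_y$ and with $y$ in finitely many $Q_a$, is localized in every compact set containing the points $(y,\xi(y))$ that occur.
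\end{itemize}
If $u$ is localized in a compact subset of $\{1/4<|\xi|<4\}$, then $u-\psi(hD)u$ is negligible. Hence
\begin{equation}\label{bes}
\|u\|_{B^s_{2,1}}\le C(n,s)h^{-s}\|u\|+O(h^\infty).
\end{equation}

The first lemma is a form of H\"ormander's subelliptic estimate \cite{Ho3}.

\begin{lemma}\label{solve}
Let $g$ be localized in a compact set $K\subset\{b>0\}$. Then there is a $w$, localized in $K$, such that $h^mPw-g$ is negligible and
$$
\|w\|\le O(h^{-1/2})\|g\|+O(h^\infty).
$$
\end{lemma}

\begin{proof}
Choose $\chi_1\in C_0^\infty(\{b>0\};[0,1])$ equal to 1 near $K$, and a real $\chi_2\in C_0^\infty$ equal to 1 near $\supp\chi_1$. Put
$$
\widetilde P=\Op(\chi_2)h^mP,\qquad B=\Op(1-\chi_1),\qquad H=\widetilde P\widetilde P^*+B^2 .
$$
We have $[\widetilde P,\widetilde P^*]=2h\Op(\tilde b)+O(h^2)$, where $\tilde b\in C_0^\infty$ is real and equals $b$ near $\supp\chi_1$. For a large constant $M$, we have $2\tilde b+M(1-\chi_1)^2\ge2c>0$ everywhere. By G\aa rding's inequality, for small $h$,
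$$
H\ge h\big(2\Op(\tilde b)+MB^2\big)-O(h^2)\ge ch .
$$
Let $z=H^{-1}g$. Then $\|z\|\le\|g\|/(ch)$ and $\|\widetilde P^*z\|^2\le(g|z)\le\|g\|^2/(ch)$.

Let $a,a'\in C_0^\infty$ be real, with $a'=1$ near $K$ and $a=1$ near $\supp a'$. Put $T=1-\Op(a)$ and $T'=1-\Op(a')$. The operator $[T,[T,H]]$ is $O(h^2)$, and it equals $T'[T,[T,H]]T'+O(h^\infty)$. Thus
\begin{align*}
ch\|Tz\|^2\le(HTz|Tz)&=\re(Tg|Tz)-\tfrac12([T,[T,H]]z|z)\\
&\le O(h^2)\|T'z\|^2+O(h^\infty).
\end{align*}
Iterating with smaller and smaller cutoffs, we get $\|Tz\|=O(h^\infty)$ for every such $a$. Hence $z'=\Op(\chi_1)z$ is localized in $K$, and $\|z-z'\|=O(h^\infty)$.

Take $w=\widetilde P^*z'$. Then $h^mPw-Hz'$ is negligible. The family $Hz'-g$ is localized and is $O(h^\infty)$ in $L^2$, so it is negligible too.
\end{proof}

\begin{lemma}\label{mult}
Let $u$ be localized in $K$, with $\|u\|=O(1)$. Let $v\in C^r_*$, and let $a\in C_0^\infty$ be equal to 1 near $K$. Then
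$$
\|(1-\Op(a))(vu)\|_\sigma=O(h^{r-\sigma}),\qquad0\le\sigma<r .
$$
\end{lemma}

\begin{proof}
By a partition of unity in phase space, we may assume that $u=\theta(x)\theta_1(hD)u+e$, with $e$ negligible and $\theta,\theta_1\in C_0^\infty$, and that $a=1$ near $\supp\theta\times\supp\theta_2$. Here $\theta_2\in C_0^\infty$ equals 1 on an $\eta$-neighborhood of $\supp\theta_1$, for some $\eta>0$. Since $v$ is a multiplier on $H^\sigma$, the contribution of $e$ is $O(h^\infty)$.

Write $v=v'+v''$, where $v'$ is the sum of those $\Delta_kv$ whose spectrum lies in $|\xi|\le\eta/h$. Put $u_1=\theta_1(hD)u$. Then $\theta v'u_1=\theta\,\theta_2(hD)(v'u_1)$, and $v'u_1=O(1)$ in $L^2$. So $(1-\Op(a))(\theta v'u_1)$ is negligible.

The terms of $v''$ have $2^k\ge1/O(h)$. For these, $(\Delta_kv)u_1$ has its spectrum in $|\xi|\le O(2^k)$ and has norm $O(2^{-kr})$. Summing, we find that $\theta v''u_1$ is $O(h^{r-\sigma})$ in $H^\sigma$ and $O(h^r)$ in $L^2$. It remains to note that $\Op(a)=O(h^{-\sigma}):L^2\to H^\sigma$.
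\end{proof}

In order to treat both $P_V$ and its transpose, consider a finite sum
$$
R=\sum_{\nu\ge1}D^{\alpha'_\nu}v_\nu D^{\alpha_\nu},\qquad v_\nu\in C^r_*,\quad|\alpha_\nu|+|\alpha'_\nu|\le m-1 .
$$
Let $\pi$ denote the projection $(x,\xi)\mapsto x$.

\begin{prop}\label{quasi}
Let $\cN\subset\{b>0\}$ be open. Let $w^0$ be localized in a compact set $K\subset\cN$, with $\|w^0\|=O(1)$ and $\|h^mPw^0\|=O(h)$. Then there is a $w$, localized in a compact subset of $\cN$ and supported in a fixed compact subset of $\pi(\cN)$, such that
\begin{equation}\label{q1}
\|w-w^0\|=O(h^{1/2}),\qquad(P+R)w=e_0+\sum_{\nu\ge1}D^{\alpha'_\nu}e_\nu ,
\end{equation}
where
\begin{equation}\label{q2}
\|e_0\|_r=O(h^r),\qquad\|e_\nu\|_\sigma=O(h^{r-\sigma-|\alpha_\nu|})\quad\text{for }0\le\sigma<r .
\end{equation}
\end{prop}

\begin{proof}
Fix an integer $M\ge2m+4r$. Choose cutoffs $\chi_0,\dots,\chi_M\in C_0^\infty(\cN)$ with $\chi_0=1$ near $K$ and $\chi_{k+1}=1$ near $\supp\chi_k$. Put
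$$
R_k=\sum_\nu D^{\alpha'_\nu}\Op(\chi_k)v_\nu D^{\alpha_\nu}.
$$
If $u$ is localized, then $h^mR_ku$ is localized in $\supp\chi_k$ and has norm at most $O(h)\|u\|+O(h^\infty)$. By Lemma \ref{solve}, we can solve successively, modulo negligible terms,
$$
Pw^1=-(P+R_0)w^0,\qquad Pw^{k+1}=-R_kw^k\quad(1\le k<M),
$$
with $w^k$ localized in $\supp\chi_{k-1}$ and $\|w^k\|=O(h^{k/2})$. The sum $w'=\sum_0^Mw^k$ satisfies, modulo a negligible term,
$$
(P+R)w'=R_Mw^M+\sum_\nu D^{\alpha'_\nu}\sum_{k=0}^M(1-\Op(\chi_k))v_\nu D^{\alpha_\nu}w^k .
$$
The first term is $O(h^{M/2+1-m-r})=O(h^r)$ in $H^r$. Lemma \ref{mult}, applied to $(hD)^{\alpha_\nu}w^k$, shows that the inner sums satisfy (\ref{q2}).

Finally, take $w=\theta w'$, with $\theta\in C_0^\infty(\pi(\cN))$ equal to 1 near $\pi(\supp\chi_M)$. The difference $w-w'$ is negligible, so it changes $e_0$ and $e_\nu$ by $O(h^\infty)$ in the relevant norms.
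\end{proof}

\section{End of the proofs}\label{en}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $V\in\cO$, and write $\delta=\delta(V)$ and $\beta_y=\beta_y(V)$. Consider the step functions $\mu_j=\sum_{y\in Y_j}|\beta_y|^21_{Q^y}$. By (\ref{betab}) and a diagonal argument, we may pass to a subsequence along which $\mu_j\to\mu$ weak$^*$ in $L^\infty(Q_a)$ for every $a$. By (\ref{betab}), (\ref{delta}) and Lebesgue's differentiation theorem,
\begin{equation}\label{mu}
\delta^2\le\mu\le C_1^2\|V\|_\cV^2\quad\text{almost everywhere in }\Omega .
\end{equation}

Let $\varphi$ be continuous, with compact support in the intersection of $\Omega'$ and the union of the interiors of the $Q_a$. Such functions are dense in $L^2(\Omega')$. With $h=h_j$, put
$$
w^0=\sum_{y\in Y_j}\overline{\beta_y}\,\varphi(y)\,g_y .
$$
Only finitely many cubes $Q_a$ contribute. The corresponding parts of $\supp\varphi$ are disjoint compact sets, so their contributions are orthogonal up to $O(h^\infty)$. By (\ref{sum}) and (\ref{betab}),
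$$
\limsup\|w^0\|^2\le C_0C_1^2\|V\|_\cV^2\|\varphi\|^2,\qquad\|h^mPw^0\|=O(h).
$$
Apply Proposition \ref{quasi} with $R=P_V-P$ and
\begin{align*}
K&=\{(y,\xi(y));\ y\in\supp\varphi\},\\
\cN&=\{(x,\xi);\ x\in\Omega',\ b>0,\ 1/4<|\xi|<4\}.
\end{align*}
Put $u_j=h^{\ell-r}w\in C_0^\infty(\Omega')$. By (\ref{bes}), (\ref{q1}) and (\ref{q2}),
\begin{equation}\label{uj}
\limsup\|u_j\|_\cB\le C_3\|V\|_\cV\|\varphi\|,\qquad\|P_Vu_j\|=O(1).
\end{equation}
The second bound may depend on $\varphi$ in any way. What matters is that the constant in the first one does not.

We claim that
\begin{equation}\label{weak}
(u_j,P_Vu_j)\to(0,\mu\varphi)\quad\text{weakly in }H^{\ell-r}\times L^2 .
\end{equation}
By (\ref{uj}), it suffices to test against $\zeta\in C_0^\infty(\R^n)$. Since $u_j$ is localized away from $\xi=0$, both $\langle u_j,\zeta\rangle$ and $\langle Pu_j,\zeta\rangle=\langle u_j,P^t\zeta\rangle$ are $O(h^\infty)$. Next, by (\ref{bes}), we have in $B^{-r}_{2,1}$
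\begin{align*}
D^\alpha u_j&=O(h)&&\text{for }|\alpha|<\ell,\\
D^\alpha u_j-h^{-r}(hD)^\alpha w^0&=O(h^{1/2})&&\text{for }|\alpha|=\ell .
\end{align*}
As $V_\alpha\zeta\in B^r_{2,\infty}$, it follows that
$$
\langle P_Vu_j,\zeta\rangle=h^{-r}\sum_{|\alpha|=\ell}\langle V_\alpha,\zeta\,(hD)^\alpha w^0\rangle+o(1).
$$
Now $(hD)^\alpha g_y=[(\xi(y)+\kappa\rho D)^\alpha F_y]_y$. Hence
$$
\zeta\,(hD)^\alpha g_y=\zeta(y)\xi(y)^\alpha g_y+\rho[F]_y ,
$$
where $F$ stays in a bounded subset of $\cS$. Using (\ref{pair}) and (\ref{beta}), we get
$$
\langle P_Vu_j,\zeta\rangle=\sum_{y\in Y_j}\rho^n\,\overline{\beta_y}\,\varphi(y)\big(\beta_y\zeta(y)+O(\rho)\big)+o(1)=\int\mu_j\varphi\zeta\,dx+o(1).
$$
This proves (\ref{weak}).

By Mazur's lemma, there are convex combinations of the $u_j$, with $j$ arbitrarily large, for which the convergence in (\ref{weak}) is strong. The first bound in (\ref{uj}) is preserved under such combinations. Given $0\ne f\in L^2(\Omega')$, we choose $\varphi$ close to $f/\mu$ in $L^2$ and use (\ref{mu}). We conclude that for every $\eta>0$ there is a $u\in C_0^\infty(\Omega')$ with
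$$
\|u\|_\cB\le2C_3\|V\|_\cV\,\delta^{-2}\|f\|,\qquad\|u\|_{\ell-r}\le\eta,\qquad\|f-P_Vu\|\le\tfrac12\|f\| .
$$
The remainder $f-P_Vu$ is again in $L^2(\Omega')$. We repeat the construction, with $\eta=2^{-k}\epsilon$ at step $k\ge1$. The resulting series converges in $\cB$, and $P_V:\cB\to\mathcal D'$ is continuous, so the sum is the required solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
We may assume that $\ell-r<s\le\ell$. The principal symbol of $P^t$ is $(-1)^mp$, so (\ref{sum}) and Proposition \ref{quasi} also apply to $P^t$, with the same $b$ and $g_y$. Take $y\in Y_j$ in a fixed dyadic cube contained in some $Q_a$ and having its closure in $\Omega'$. Apply Proposition \ref{quasi} to $w^0=\rho^{-n/2}g_y$ and $R=\sum(-D)^\alpha V_\alpha$. With $\sigma=\ell-s$ in (\ref{q2}), we get functions $w=w_h$, supported in a fixed compact subset of $\Omega'$, such that
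$$
\|w\|\to\pi^{n/4},\qquad\|P_V^tw\|_{-s}=O(h^\eta),\qquad\eta=s-\ell+r>0 .
$$
If $P_Vu=f$ with $u\in H^s_{\rm loc}(\Omega')$, then $\langle f,w\rangle=\langle u,P_V^tw\rangle=O(h^\eta)$. If this held for every $f\in L^2(\Omega')$, the Banach--Steinhaus theorem would give $\|w\|=O(h^\eta)$, a contradiction.
\end{proof}

We turn to Theorem \ref{th1}. Assume (\ref{cpt}) and put
\begin{equation}\label{Om}
\Omega=\{x\in X;\ p(x,\xi)=0\text{ and }b(x,\xi)\ne0\text{ for some }\xi\}.
\end{equation}
This set is open by the implicit function theorem, and it satisfies (\ref{hor}). The next result is a variant of H\"ormander's estimate for principally normal operators \cite[Chapter 8]{Ho2}. It shows that the whole obstruction to solvability can be placed in $\Omega$.

\begin{prop}\label{apriori}
For every $x_0\in X$ and $\eta>0$ there is a ball $X_0$, centered at $x_0$, such that
\begin{equation}\label{ap}
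\|v\|_{-1}\le\eta\big(\|P^tv\|_{-m}+\|v\|_{L^2(\Omega)}\big),\qquad v\in C_0^\infty(X_0).
\end{equation}
\end{prop}

\begin{proof}
We use classical pseudodifferential operators. Let $x_0=0$, and fix a real $\theta\in C_0^\infty(X)$ equal to 1 near $0$. Let $X_0$ have a small radius $\varepsilon$. The constants $C$ below do not depend on $\varepsilon$.

Put $\Lambda=(1-\Delta)^{1/2}$ and $w=\Lambda^{-1}v$. By pseudolocality, $\|(1-\theta)w\|_1\le C\|w\|_{-1}$. Write $\Lambda^{-m}P^t\Lambda=A_1+iA_2$, with $A_1,A_2$ formally self-adjoint of order 1. Their principal symbols satisfy $a_1+ia_2=(-1)^m|\xi|^{1-m}p$.

Over $X$ we can write
\begin{equation}\label{div}
\{a_1,a_2\}=q_1a_1+q_2a_2+|\xi|c,\qquad c(x,\cdot)=0\text{ for }x\notin\Omega ,
\end{equation}
with $q_1,q_2,c$ smooth, real and homogeneous of degree 0. By a partition of unity, it suffices to do this locally on $|\xi|=1$. Where $p\ne0$, take $c=0$. Near a zero of $p$, (\ref{cpt}) and Euler's identity allow us to use $a_1,a_2$ as two of the coordinates on the sphere, depending smoothly on $x$. Take $c$ independent of these two coordinates and equal to $\{a_1,a_2\}=-b$ where they vanish. By (\ref{Om}), it vanishes for $x\notin\Omega$, and Taylor's formula gives $q_1,q_2$.

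Let $E=e(x,D)$ be the left quantization of $\theta c$, cut off near $\xi=0$. Every function in the range of $E$ vanishes outside $\Omega$, so $E^*v=E^*(1_\Omega v)$. By (\ref{div}), $i[A_1,A_2]\theta$ equals $T_1A_1+T_2A_2+E^*\Lambda+T_3$, with $T_1,T_2,T_3$ of order 0. With $N=\|A_1w\|+\|A_2w\|$, we get
$$
\|[A_1,A_2]w\|\le C\big(N+\|w\|+\|v\|_{L^2(\Omega)}\big).
$$
Since $\|P^tv\|_{-m}^2=\|A_1w\|^2+\|A_2w\|^2+(i[A_1,A_2]w|w)$, it follows that
\begin{equation}\label{N1}
N\le C\big(\|P^tv\|_{-m}+\|v\|_{L^2(\Omega)}+\|w\|\big).
\end{equation}

Next, the operators $A_{kj}=i[A_k,x_j]$ have order 0. Their principal symbols $\partial_{\xi_j}a_k$ have no common zero over $X$, by (\ref{cpt}) and Euler's identity. Hence $\|w\|\le C\sum\|A_{kj}w\|+C\|w\|_{-1}$. Moreover,
\begin{align*}
\|A_{kj}w\|^2&=i(x_jw|A_kA_{kj}w)-i(A_kw|x_jA_{kj}w)\\
&\le C\big(\|x_jw\|+\|w\|_{-1}\big)\big(N+\|w\|\big),
\end{align*}
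and $\|x_jw\|+\|w\|_{-1}\le C(\|x_jv\|_{-1}+\|v\|_{-2})$. Both terms on the right are $o(1)\|v\|_{-1}$ as $\varepsilon\to0$, uniformly in $v$. For the first, this follows by duality: if $\theta_0\in C_0^\infty$ equals 1 on the unit ball, Hardy's inequality shows that multiplication by $x_j\theta_0(x/\varepsilon)$ has norm $O(\varepsilon)$ on $H^1$. For the second, it follows from Rellich's theorem, since no non-zero element of $H^{-1}$ is supported at a point.

Thus $\|w\|^2\le o(1)\|w\|(N+\|w\|)$, and so $\|w\|\le o(1)N$. Combined with (\ref{N1}), this gives (\ref{ap}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3}]
Let $\cO$ and the $W_\nu$ be those constructed in Sections \ref{wp} and \ref{ra} for the set (\ref{Om}). If that set is empty, take $\cO=\cV$ and $W_\nu=0$. Then $\cO$ is open and dense, and Theorem \ref{th3} follows from Proposition \ref{rand}.

Let $V\in\cO$ and $x_0\in X$. Since $r>1$ and $\ell\le m-1$, we have
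$$
\|(P_V^t-P^t)v\|_{-m}\le C\|V\|_\cV\|v\|_{-1}.
$$
Taking $\eta$ small in Proposition \ref{apriori}, we find a ball $X_0$ around $x_0$ such that
$$
\|v\|_{-1}\le\|P_V^tv\|_{-m}+\|v\|_{L^2(\Omega)},\qquad v\in C_0^\infty(X_0).
$$
Let $f\in H^1$. By the Hahn--Banach theorem, there are $u_1\in H^m$ and $f_1\in L^2(\Omega)$ such that $P_Vu_1+f_1=f$ in $X_0$. Theorem \ref{th2} gives $u_2\in\cB$ with $P_Vu_2=f_1$. Then $u=u_1+u_2$ belongs to $\cB$ and solves $P_Vu=f$ in $X_0$.
\end{proof}

\end{document}
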